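\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\rt}{\mathrm{R}}
\newcommand{\nablah}{\nabla_{\h}}
\newcommand{\Ch}{C^{1,\alpha}_{\h}(\HH,\R^2)}
\newcommand{\ball}[2]{\bar{\mathrm{B}}_{#1}(#2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A discrete approach to level sets in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C17. Secondary 26B10.}
\keywords{Heisenberg group; implicit function theorem; level set differential equation; discrete approximation.}

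\begin{document}

\begin{abstract}
Magnani, Stepanov and Trevisan proved that, near a nondegenerate point, the level sets of a $C^{1,\alpha}_\h$ map from the Heisenberg group to $\R^2$ are parametrized by solutions to their level set differential equation. We give a short and elementary proof of the full theorem. The solution is a limit of an explicit recursion, which is estimated by induction. No fixed point theorem, degree theory or rough integral is needed.
\end{abstract}

\maketitle

\section{Introduction}

A map $F$ from the first Heisenberg group $\HH$ to $\R^2$ may have H\"older continuous horizontal derivatives and no derivative in the vertical direction. That is the direction in which its regular level sets run, so the ODE of the classical implicit function theorem is not available to describe them. V.~Magnani, E.~Stepanov and D.~Trevisan \cite{MST} found a substitute, the \emph{level set differential equation} (LSDE). Their main result \cite[Theorem~5.6]{MST} states that its solutions parametrize all the level sets near a nondegenerate point. The purpose of this paper is to prove that theorem by simpler means.

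\subsection*{Earlier work on intrinsic level sets}
G.~P.~Leonardi and Magnani \cite{LM} and, independently, A.~Kozhevnikov \cite{K} showed that these level sets are locally arcs, even if the horizontal derivatives are only continuous. The first proof selects a flow of a continuous vector field, while the second combines degree theory with a Reifenberg-type parametrization. In the $C^{1,\alpha}_\h$ case, Kozhevnikov went on to use Stieltjes integration to describe the level sets as vertical lifts of $\frac{1+\alpha}{2}$-H\"older plane curves, which comes close to the LSDE. More recently, G.~Antonelli and R.~Young studied sets satisfying a vertical cone condition \cite{AY1} and proved the coarea formula for Lipschitz maps $\HH^n\to\R^{2n}$ \cite{AY2}. The latter paper takes from Kozhevnikov the fact that regular fibers are curves.

In \cite{MST}, the LSDE is solved by Schauder's theorem in a space of H\"older curves. The relevant map is defined by means of the sewing lemma \cite{FP,G}. Its continuity, which is the hardest step, requires a second application of that lemma and an interpolation between H\"older norms. Smooth approximation of $F$ is mentioned there as a possible alternative.

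\subsection*{The Euclidean model}
Let $F\colon\R^3\to\R^2$ be $C^1$, and suppose that its Jacobian matrix in the variables $x^1,x^2$ has an inverse $A$ at a point $p$. To follow the level set through a nearby point $q$, one can start at $q$ and repeat the step
\[
x\ \longmapsto\ x+\bigl(A(F(q)-F(x)),\,\tau\bigr).
\]
The third coordinate advances by $\tau$, and the first two receive one Newton correction with frozen matrix. This is a rudimentary continuation method, see e.g.\ \cite{AG}. What matters for us is that $\partial_3F$ does not appear in it.

\subsection*{The nonholonomic recursion}
In $\HH$ we take $A=\nablah F(p)^{-1}$ and replace the sum by the group product:
\begin{equation}\label{eq:step}
x\ \longmapsto\ x\cdot\bigl(A(F(q)-F(x)),\,\tau\bigr).
\end{equation}
The horizontal part of the new point is, up to a constant, $G(x)=x^\h-AF(x)$, and the horizontal gradient of $G$ vanishes at $p$. Thus bounds on the points already constructed give a H\"older bound on the horizontal parts one step further. Every vertical step equals $\tau$ exactly, so this H\"older bound controls the vertical parts one step further too. We never need to solve the equation $F(x)=F(q)$: it holds in the limit because the corrections tend to zero with $\tau$.

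\subsection*{Description of results}
We use \eqref{eq:step} to solve the LSDE (Theorem~\ref{thm:existence}). The intermediate value theorem then gives Theorem~\ref{thm:main}, which is \cite[Theorem~5.6]{MST}, for every $\alpha\in(0,1]$ and with the same uniformity in the initial point. The proof is self-contained. We do not revisit the further results of \cite{MST} on uniqueness, stability, and the area and coarea formulas.

Our contribution is the use of \eqref{eq:step} and the induction that it permits. The other ideas have precedents. Solving rough equations by discrete approximation, induction and a diagonal argument is the method of A.~M.~Davie \cite{D}, who treats equations with a given driving path. Lemma~\ref{lem:bisection} is a form of L.~C.~Young's inequality for finite sums \cite{Y}, proved as in \cite[Lemma~2.4]{D}; see also the discrete sewing lemma \cite[Lemma~2.5]{LT}. The Taylor estimate of Lemma~\ref{lem:G} is used in \cite{MST} too, and our choice of constants parallels the one that gives the invariant set there. Finally, the proof of Theorem~\ref{thm:main} shortens the argument of \cite[Lemmas~5.1 and~5.2]{MST}.

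\section{Preliminaries}

\subsection*{General notation}
We fix $\alpha\in(0,1]$ and put $\beta:=(1+\alpha)/2\le1$. Euclidean norms of vectors and operator norms of matrices are both written $|\cdot|$. The inequalities \eqref{eq:distance} and \eqref{eq:taylor} below are standard (see \cite[Chapter~1]{FS}), and we recall their proofs only for completeness.

\subsection*{Heisenberg group}
The group $\HH$ consists of the points $x=(x^\h,x^\vv)$, with $x^\h=(x^1,x^2)\in\R^2$ and $x^\vv=x^3\in\R$, under the product
\[
xy=(x^\h+y^\h,\ x^\vv+y^\vv+x^1y^2-x^2y^1).
\]
The horizontal and vertical increments from $x$ to $y$ are
\[
\h(x,y):=(x^{-1}y)^\h=y^\h-x^\h,\qquad \vv(x,y):=(x^{-1}y)^\vv.
\]
Both are antisymmetric, because $x^{-1}=-x$. The identity $x^{-1}z=(x^{-1}y)(y^{-1}z)$ gives
\begin{equation}\label{eq:three}
|\vv(x,z)-\vv(x,y)-\vv(y,z)|\le|\h(x,y)|\,|\h(y,z)|.
\end{equation}
Put $N(x):=|x^\h|+|x^\vv|^{1/2}$. If $|a|=|b|$ and $2ab=x^3-x^1x^2$, then
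\begin{equation}\label{eq:six}
x=(x^1,0,0)(0,x^2,0)(a,0,0)(0,b,0)(-a,0,0)(0,-b,0),
\end{equation}
and all the entries on the right have absolute value at most $N(x)$.

\subsection*{Invariant distances}
Let $\dist$ be any left-invariant distance on $\HH$ that is $1$-homogeneous under the dilations $x\mapsto(\lambda x^\h,\lambda^2x^\vv)$, and let $\ball{r}{p}$ denote its closed balls. For some $c\ge1$, fixed from now on,
\begin{equation}\label{eq:distance}
c^{-1}N(x^{-1}y)\le\dist(x,y)\le c\,N(x^{-1}y).
\end{equation}
Indeed, the upper bound follows from \eqref{eq:six}. It makes $\dist(0,\cdot)$ continuous, hence bounded away from zero on the compact set $\{N=1\}$, which gives the lower bound. In particular, $\dist$ induces the Euclidean topology and closed balls are compact.

\subsection*{Horizontally differentiable maps}
The vector fields $X_1=\partial_1-x^2\partial_3$ and $X_2=\partial_2+x^1\partial_3$ have integral lines $s\mapsto x\,(s,0,0)$ and $s\mapsto x\,(0,s,0)$. The class $\Ch$ consists of the maps $f$ for which the matrix $\nablah f:=(X_1f,X_2f)$ exists everywhere and is $\alpha$-H\"older continuous on bounded sets, with respect to $\dist$. A point $p$ is \emph{nondegenerate} for $f$ if $\nablah f(p)$ is invertible.

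For $f\in\Ch$ and a bounded set $U$, there is $L>0$ such that, for $x,y\in U$,
\begin{equation}\label{eq:taylor}
|f(y)-f(x)-\nablah f(x)\,\h(x,y)|\le L\bigl(|\h(x,y)|^{1+\alpha}+|\vv(x,y)|^{\beta}\bigr).
\end{equation}
In particular, $f$ is continuous. To see \eqref{eq:taylor}, let $\ell:=N(x^{-1}y)$. By \eqref{eq:six}, one goes from $x$ to $y$ along six integral lines of $\pm X_1$, $\pm X_2$, following each for a time at most $\ell$, and so staying in $\ball{6c\ell}{x}$. Along them, the derivative of $z\mapsto f(z)-\nablah f(x)z^\h$ is $\pm(X_if(z)-X_if(x))=O(\ell^\alpha)$. The total increment of this function is therefore $O(\ell^{1+\alpha})$, uniformly for $x,y\in U$.

\section{The level set differential equation}

For the rest of the paper, $p$ is a nondegenerate point for $F\in\Ch$. We set
\begin{gather*}
A:=\nablah F(p)^{-1},\qquad G(x):=x^\h-AF(x),\\
\rt(p,x):=F(x)-F(p)-\nablah F(p)\,\h(p,x).
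\end{gather*}

\begin{definition}[{\cite[Definition~3.1]{MST}}]
A solution to the LSDE on an interval $I$ is a continuous curve $\gamma\colon I\to\HH$ such that, for all $s,t\in I$,
\begin{equation}\label{eq:lsde}
\left\{
\begin{aligned}
\h(\gamma_s,\gamma_t)&=-A\bigl(\rt(p,\gamma_t)-\rt(p,\gamma_s)\bigr),\\
\vv(\gamma_s,\gamma_t)&=t-s+\E_{st},
\end{aligned}
\right.
\end{equation}
where $\|\E\|:=\sup_{s\ne t}|\E_{st}|/|t-s|^{1+\alpha}$ is finite.
\end{definition}

\begin{remark}[The horizontal equation]\label{rem:horizontal}
The right-hand side of the first equation equals $\h(\gamma_s,\gamma_t)-A(F(\gamma_t)-F(\gamma_s))$. Hence that equation holds if and only if $F\circ\gamma$ is constant.
\end{remark}

Apart from continuity, the next estimate is all that we shall use about the regularity of $F$.

\begin{lemma}[Horizontal contraction]\label{lem:G}
There are $r,L>0$ such that
\begin{equation}\label{eq:G}
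|G(y)-G(x)|\le\tfrac12|\h(x,y)|+L|\vv(x,y)|^\beta\quad\text{for $x,y\in\ball{r}{p}$.}
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:taylor} with $f=G$ and $U=\ball{1}{p}$. The matrix $\nablah G=\mathrm{Id}-A\nablah F$ is continuous and vanishes at $p$. So, for $r\le1$ small enough, $|\nablah G(x)|+L|\h(x,y)|^\alpha\le\frac12$ for all $x,y\in\ball{r}{p}$.
\end{proof}

\section{Existence of solutions}

With $r$ and $L$ as in Lemma~\ref{lem:G}, put $\varrho:=4L$ and $\kappa:=(1-(2/3)^\alpha)^{-1}>1$. Choose $\delta_0>0$ so that
\begin{equation}\label{eq:delta}
\kappa\varrho^2(2\delta_0)^\alpha\le\tfrac12\quad\text{and}\quad 3c\sqrt{\delta_0}\le r/2.
\end{equation}
For a set $J\subseteq[-\delta_0,\delta_0]$ and a map $\gamma\colon J\to\HH$, we consider the conditions
\begin{align}
|\h(\gamma_s,\gamma_t)|&\le\varrho|t-s|^\beta&&\text{for $s,t\in J$,}\tag{H}\label{eq:H}\\
|\vv(\gamma_s,\gamma_t)-(t-s)|&\le\kappa\varrho^2|t-s|^{1+\alpha}&&\text{for $s,t\in J$.}\tag{V}\label{eq:V}
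\end{align}
By \eqref{eq:delta} and \eqref{eq:distance}, together they imply the cruder bounds
\begin{equation}\label{eq:crude}
\begin{gathered}
|\h(\gamma_s,\gamma_t)|\le|t-s|^{1/2},\qquad
|\vv(\gamma_s,\gamma_t)-(t-s)|\le\tfrac12|t-s|,\\
\dist(\gamma_s,\gamma_t)\le3c|t-s|^{1/2}.
\end{gathered}
\end{equation}

\begin{lemma}[Bisection]\label{lem:bisection}
Let $J$ be a set of consecutive multiples of $\tau>0$, and suppose that $\vv(\gamma_t,\gamma_{t+\tau})=\tau$ whenever $t,t+\tau\in J$. Then \eqref{eq:H} implies \eqref{eq:V}.
\end{lemma}

\begin{proof}
Write $\E_{st}:=\vv(\gamma_s,\gamma_t)-(t-s)$. By antisymmetry we may assume that $t-s=m\tau$ with $m\ge0$, and we argue by induction on $m$. If $m\le1$, then $\E_{st}=0$. Otherwise let $u:=s+\lfloor m/2\rfloor\tau$, so that $u-s$ and $t-u$ are at most $\frac23(t-s)$. By \eqref{eq:three}, \eqref{eq:H} and the inductive hypothesis,
\begin{align*}
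|\E_{st}|&\le|\E_{su}|+|\E_{ut}|+\varrho^2(t-s)^{2\beta}\\
&\le\kappa\varrho^2\bigl((u-s)^{1+\alpha}+(t-u)^{1+\alpha}\bigr)+\varrho^2(t-s)^{1+\alpha}\\
&\le\bigl(\kappa(2/3)^\alpha+1\bigr)\varrho^2(t-s)^{1+\alpha}=\kappa\varrho^2(t-s)^{1+\alpha}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Existence]\label{thm:existence}
For every $q\in\ball{r/2}{p}$, the LSDE has an injective solution $\gamma\colon[-\delta_0,\delta_0]\to\ball{r}{p}$ that satisfies $\gamma_0=q$, \eqref{eq:H} and \eqref{eq:V}.
\end{theorem}

\begin{proof}
\emph{The recursion.} Let $\tau=2^{-j}\delta_0$ with $j\ge1$ an integer. For nonzero $t\in\tau\Z$, let $t'$ be the neighbour of $t$ in $\tau\Z$ that is closer to $0$, and let $0':=0$. Note that $|t'-s'|\le|t-s|$. Define $\gamma\colon\tau\Z\to\HH$ by $\gamma_0=q$ and
\begin{equation}\label{eq:recursion}
\gamma_t=\gamma_{t'}\cdot\bigl(A(F(q)-F(\gamma_{t'})),\ t-t'\bigr),
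\end{equation}
an identity which also holds trivially at $t=0$. Its vertical and horizontal components give
\begin{equation}\label{eq:components}
\vv(\gamma_t,\gamma_{t+\tau})=\tau\quad\text{and}\quad\gamma_t^\h=G(\gamma_{t'})+AF(q)\qquad\text{for all $t\in\tau\Z$.}
\end{equation}

\emph{Claim: if $n\tau\le\delta_0$, then \eqref{eq:H} and \eqref{eq:V} hold on $J_n:=\{k\tau:|k|\le n\}$, and $\gamma(J_n)\subseteq\ball{r}{p}$.}
This is clear for $n=0$. Assume it for $n-1$ and let $s,t\in J_n$, so that $s',t'\in J_{n-1}$. Using \eqref{eq:components} and \eqref{eq:G}, and then \eqref{eq:H} and \eqref{eq:crude} on $J_{n-1}$, we find
\begin{align*}
|\h(\gamma_s,\gamma_t)|=|G(\gamma_{t'})-G(\gamma_{s'})|
&\le\tfrac12|\h(\gamma_{s'},\gamma_{t'})|+L|\vv(\gamma_{s'},\gamma_{t'})|^\beta\\
&\le(\varrho/2+2L)\,|t'-s'|^\beta\le\varrho|t-s|^\beta.
\end{align*}
Thus \eqref{eq:H} holds on $J_n$, and so does \eqref{eq:V}, by Lemma~\ref{lem:bisection}. Now \eqref{eq:crude} and \eqref{eq:delta} give $\dist(q,\gamma_t)\le r/2$ for $t\in J_n$, and the claim is proved.

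Every $s\in\tau\Z$ with $|s|<\delta_0$ is of the form $t'$ with $|t|\le\delta_0$. For such $s$, \eqref{eq:recursion} and \eqref{eq:H} yield
\begin{equation}\label{eq:residual}
|A(F(q)-F(\gamma_s))|=|\h(\gamma_{t'},\gamma_t)|\le\varrho\tau^\beta.
\end{equation}

\emph{Passage to the limit.} As $j\to\infty$, the grids $\tau\Z\cap(-\delta_0,\delta_0)$ increase to a countable dense subset $D$ of $[-\delta_0,\delta_0]$. Since $\ball{r}{p}$ is compact, a diagonal subsequence of the maps just constructed converges at every point of $D$. Call the limit $\gamma$. On $D$ it satisfies $\gamma_0=q$, \eqref{eq:H}, \eqref{eq:V} and, by \eqref{eq:residual}, $F\circ\gamma=F(q)$. It is uniformly continuous by \eqref{eq:crude}, so it extends to a continuous curve $[-\delta_0,\delta_0]\to\ball{r}{p}$ with the same properties. This curve solves the LSDE by Remark~\ref{rem:horizontal} and \eqref{eq:V}. It is injective because $|\vv(\gamma_s,\gamma_t)|\ge\frac12|t-s|$ by \eqref{eq:crude}.
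\end{proof}

\section{Parametrization of level sets}

It remains to see that the curve misses no point of the level set near $p$. The reason is that it crosses the horizontal plane through such a point, and by \eqref{eq:G} it can do so only at the point itself.

\begin{theorem}[Parametrization of level sets]\label{thm:main}
Let $F\in\Ch$, with $\alpha\in(0,1]$, and let $p$ be nondegenerate for $F$. There is $\delta_0>0$ with the following property. Given $\delta\in(0,\delta_0]$, put $I:=[-\delta,\delta]$ and $\varepsilon:=\sqrt\delta/(8c)$. Then, for every $q\in\ball{\varepsilon}{p}$, the LSDE has an injective solution $\gamma\colon I\to\HH$ with $\gamma_0=q$ and
\begin{equation}\label{eq:main}
\gamma(I)\cap\ball{\varepsilon}{p}=F^{-1}(F(q))\cap\ball{\varepsilon}{p}.
\end{equation}
\end{theorem}

\begin{proof}
Take $\delta_0$ as in \eqref{eq:delta}, so that $\varepsilon\le r/2$, and restrict to $I$ the solution given by Theorem~\ref{thm:existence}. The inclusion $\subseteq$ in \eqref{eq:main} holds by Remark~\ref{rem:horizontal}.

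Conversely, let $x\in\ball{\varepsilon}{p}$ satisfy $F(x)=F(q)$. By \eqref{eq:distance}, $N(q^{-1}x)\le2c\varepsilon=\sqrt\delta/4$. Hence \eqref{eq:three} and \eqref{eq:crude} give, for $t\in I$,
\begin{align*}
|\vv(\gamma_t,x)+t|&\le|\vv(\gamma_t,q)+t|+|\vv(q,x)|+|\h(\gamma_t,q)|\,|\h(q,x)|\\
&\le\frac\delta2+\frac\delta{16}+\frac\delta4<\delta.
\end{align*}
The continuous function $t\mapsto\vv(\gamma_t,x)$ is therefore positive at $-\delta$ and negative at $\delta$, so it vanishes at some $t\in I$. For this $t$, the equality $F(\gamma_t)=F(x)$ and \eqref{eq:G} give
\[
|\h(\gamma_t,x)|=|G(x)-G(\gamma_t)|\le\tfrac12|\h(\gamma_t,x)|.
\]
Thus both components of $\gamma_t^{-1}x$ vanish, that is, $x=\gamma_t$.
\end{proof}

\begin{remark}[Higher Heisenberg groups]
The dimension plays no role once \eqref{eq:three}, \eqref{eq:distance} and \eqref{eq:taylor} are known, and these hold in every Heisenberg group $\HH^n$. The same proof therefore gives Theorem~\ref{thm:main} for $C^{1,\alpha}_\h$ maps from $\HH^n$ to $\R^{2n}$.
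\end{remark}

\end{document}
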